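\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\pop}{\mathsf{pop}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\keep}{\mathsf{keep}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\al}{\mathsf{w}}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\num}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\up}{\mathrm{top}}
\newcommand{\dn}{\mathrm{bot}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Keys}{\mathcal{K}}
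\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}

\title[Undecidability of Quasi-Open Bisimilarity]{Undecidability of Quasi-Open Bisimilarity for the Finite Applied $\pi$-Calculus using Intuitionistic Disjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quasi-open bisimilarity is the coarsest bisimilarity congruence for the applied $\pi$-calculus. We prove that it is undecidable for finite processes. This holds for the single equation of symmetric encryption, and continues to hold when pairs, hashes, public-key encryption and signatures are added. Neither parallel composition nor else branches are required. For these theories the problem is $\Pi^0_1$-complete, so there is no complete effective proof system and no computable bound on the size of an attack. The proof exploits the intuitionistic nature of bisimilarities closed under substitutions. We construct processes that are equivalent exactly when a disjunction of negated tests holds intuitionistically, and show that a message invalidating the disjunction must solve an instance of Post's correspondence problem. A second reduction, from the word problem for groups, gives undecidability for a subterm convergent theory without relying on failed destructor applications.
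\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper settles the decidability of quasi-open bisimilarity for finite processes of the applied $\pi$-calculus~\cite{ABF18}. We begin with the reasons for studying this particular equivalence. Privacy properties of cryptographic protocols are usually stated as equivalences between processes. The customary choice, labelled bisimilarity, is not preserved by input prefixes, so an equation between two subprotocols cannot be applied underneath an input. Quasi-open bisimilarity~\cite{Hor18,HMY21}, which extends a notion due to Sangiorgi and Walker~\cite{SW01}, is preserved by all contexts. It is moreover the coarsest bisimilarity with this property. It has been used to verify payment protocols~\cite{HMY22}, by means of bisimulations constructed by hand.

The first question for automation is whether the equivalence is decidable for finite processes, which model a bounded number of sessions. Results for neighbouring equivalences suggest that it should be. Labelled bisimilarity of finite processes is decidable for subterm convergent constructor--destructor theories~\cite{CKR18}. The finer open bisimilarity is decidable for the finite spi-calculus~\cite{TD10}. Quasi-open bisimilarity itself is decidable for the finite $\pi$-calculus, where only finitely many substitutions matter up to renaming. To our knowledge, the question has remained open for the applied $\pi$-calculus, even for a theory with one equation,
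\begin{equation}\label{eq:sym}
\dec(\enc(x,y),y)=x .
\end{equation}
We show that the answer is negative for this theory and for its usual extensions.

Our starting point is the insight of Ahn, Horne and Tiu~\cite{AHT21} that a bisimilarity closed under substitutions at every step is intuitionistic. Substitutions play the role of future worlds, and a test is refuted only if it fails in all of them. For example, they explain the difference between $\tau+\tau.\tau$ and $\tau+\tau.\tau+\tau.[x=y]\tau$ by the failure of $x=y\vee\neg(x=y)$. They use this insight to construct distinguishing formulae from processes. We use it in the other direction, to construct processes from formulae.

To see what is gained, let $k$ be a private name and consider two tests on an input $x$.
\[
T_1:\ x=k
\qquad\qquad
T_2:\ x=\dec(\enc(k,c),\enc(c,c))
\]
No message passes both. Hence, in the \textbf{classical} setting, $\neg T_1\vee\neg T_2$ holds whatever input is received.

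In the \textbf{intuitionistic} setting, an attacker who has learnt $k$ may send $\dec(\enc(k,c),v)$, where $v$ is a free variable. This message passes $T_1$ in the world where $v$ becomes $c$, and passes $T_2$ in the world where $v$ becomes $\enc(c,c)$. Neither test is refuted, so the disjunction fails. Thus an open message behaves as a program, chosen once and then run in several incompatible worlds. Deciding bisimilarity includes deciding whether a suitable program exists.

The difficulty is that the attacker chooses the worlds as well as the program. An attacker who can postpone every decision gains nothing from writing a program. We force a commitment by using private names, which later substitutions cannot mention. We then control all messages available to the attacker by interpreting them in a model where every decryption succeeds, but a decryption with the wrong key leaves a trace.

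\subsection*{Outline}
Section~\ref{sec:calculus} recalls quasi-open bisimilarity. Section~\ref{sec:results} states the results and illustrates the reduction on examples. Section~\ref{sec:disjunction} proves that intuitionistic disjunctions can be expressed as bisimilarity problems. Section~\ref{sec:sym} proves undecidability for symmetric encryption. Section~\ref{sec:group} gives the reduction from the word problem. Section~\ref{sec:related} compares the results with those for other equivalences, and discusses the origins of the techniques.

\section{Introducing quasi-open bisimilarity}\label{sec:calculus}

\emph{Messages} $M,N$ are terms built from variables and a finite signature. A \emph{theory} $E$ is a finite set of equations between messages, and $=_E$ is the least congruence containing all their instances. As usual for the applied $\pi$-calculus, every term is a message, including a decryption with the wrong key. There is no separate class of names: a \emph{name} is a variable bound by $\nu$. A substitution is \emph{fresh for} a list of variables $\vec n$ if no member of $\vec n$ belongs to its domain or occurs in its range.

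We need only the finite, sequential processes in Fig.~\ref{fig:calculus}. They have the same transitions in the full calculus, so our lower bounds apply to every larger fragment.

A \emph{state} $\nu\vec n.(\varphi\mid P)$ consists of names, a process and a \emph{frame} $\varphi$. The frame records the messages known to the attacker. It maps finitely many \emph{aliases} $\al$, which are symbols distinct from variables, to messages. A \emph{recipe} $R$ for the state is a term built from function symbols, aliases in $\dom(\varphi)$ and variables outside $\vec n$. It denotes the message $R\varphi$. Bound variables are renamed whenever necessary. A process $P$ is identified with the state that has no names and an empty frame.

\begin{figure}[t]
\[
P ::= 0 \;\mid\; \alpha.P \;\mid\; [M=N]P \;\mid\; P+P \;\mid\; \nu x.P
\qquad\qquad
\alpha ::= \out{M}{N} \;\mid\; M(x)
\]
\[
\frac{}{\alpha.P\searrow\alpha.P}
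\qquad
\frac{P\searrow O\quad M=_E N}{[M=N]P\searrow O}
\qquad
\frac{P_i\searrow O}{P_1+P_2\searrow O}
\qquad
\frac{P\searrow O}{\nu x.P\searrow \nu x.O}
\]
\[
\frac{P\searrow\nu\vec m.\out{M}{N}.P'\qquad R\varphi=_E M\qquad \al\notin\dom(\varphi)}
{\nu\vec n.(\varphi\mid P)\xrightarrow{\ \overline R(\al)\ }\nu\vec n,\vec m.(\varphi\uplus\{\al\mapsto N\}\mid P')}
\]
\[
\frac{P\searrow\nu\vec m.M(x).P'\qquad R\varphi=_E M}
{\nu\vec n.(\varphi\mid P)\xrightarrow{\ R\,S\ }\nu\vec n,\vec m.(\varphi\mid P'\{S\varphi/x\})}
\]
\caption{Syntax and early transitions. The judgement $P\searrow O$ selects an enabled prefix. Here $R$ and $S$ are recipes, and $\vec m$ are chosen apart from $\vec n$, $\varphi$, $R$ and $S$.}
\label{fig:calculus}
\end{figure}

\subsection{Closure under future worlds}
Two states, with frames $\varphi$ and $\psi$, are \emph{statically equivalent} if $\dom(\varphi)=\dom(\psi)$ and, for all recipes $R$ and $S$, we have $R\varphi=_E S\varphi$ exactly when $R\psi=_E S\psi$.

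An \emph{extension} $\eta=(\vec m,\rho,\chi)$ consists of new names $\vec m$, a substitution $\rho$ of messages for variables, and a frame $\chi$ on new aliases. It acts on states as follows.
\[
\bigl(\nu\vec n.(\varphi\mid P)\bigr)\eta \;=\; \nu\vec m,\vec n.(\varphi\rho\uplus\chi\mid P\rho)
\]
The old names $\vec n$ are renamed so that they occur nowhere in $\vec m$, $\rho$ or $\chi$. Thus an extension may instantiate free variables, also with newly created names, but it has no access to the old names.

\begin{defi}[quasi-open bisimilarity~\cite{Hor18,HMY21}]\label{def:qob}
A symmetric relation $\mathcal R$ on states is a \emph{quasi-open bisimulation} if $A\mathrel{\mathcal R}B$ implies the following.
\begin{enumerate}
\item $A\eta\mathrel{\mathcal R}B\eta$ for every extension $\eta$.
\item $A$ and $B$ are statically equivalent.
\item If $A\xrightarrow{\ell}A'$, then $B\xrightarrow{\ell}B'$ for some $B'$ with $A'\mathrel{\mathcal R}B'$.
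\end{enumerate}
\emph{Quasi-open bisimilarity} $\sim$ is the greatest such relation. Omitting the first clause gives \emph{labelled bisimilarity}.
\end{defi}

\begin{rem}
The bookkeeping of new names and aliases can be presented in several ways, and the choice does not affect our lower bounds. Our bisimulations are closed under all extensions, whereas our attacks use only those with $\vec m$ and $\chi$ empty. Also, processes in Fig.~\ref{fig:calculus} have no silent transitions, so the strong and weak variants agree on them.
\end{rem}

\subsection{Tests that are neither true nor refuted}
A \emph{test} $T$ is a finite conjunction of equations between messages, and $[T]P$ abbreviates the corresponding sequence of matches.

\begin{defi}
A test is \emph{true} if all its equations hold modulo $E$. It is \emph{possible} under names $\vec n$ if $T\rho$ is true for some $\rho$ fresh for $\vec n$. Otherwise it is \emph{refuted} under $\vec n$. Tests $T_1,\dots,T_r$ are \emph{exclusive} if $r\geq2$ and no substitution makes two of them true.
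\end{defi}

To say that $T$ is refuted is to say that its intuitionistic negation $\neg T$ holds. The property of refutation that we need is the counterpart of the hereditary lemma in~\cite{AHT21}.

\begin{lem}[heredity]\label{lem:hered}
Suppose $T$ is refuted under $\vec n$, and $\rho$ is fresh for $\vec n$. Then $T\rho$ is not true, and $T\rho$ is refuted under every list of names containing $\vec n$.
\end{lem}
\begin{proof}
The composite of two substitutions fresh for $\vec n$ is fresh for $\vec n$.
\end{proof}

\section{Undecidability and its consequences}\label{sec:results}

Our main result applies to the following class of theories.

\begin{defi}[standard theory]\label{def:standard}
A theory is \emph{standard} if its signature is partitioned into constructors and destructors so that the following hold.
\begin{itemize}
\item The theory consists of one equation for each destructor $d$. This equation has the form $d(f(M_1,\dots,M_a),N_1,\dots,N_b)=M_j$, where $f$ is a constructor and $1\le j\le a$. We say that $d$ \emph{opens} $f$ at position $j$.
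\item One of the equations is~\eqref{eq:sym}, and no destructor other than $\dec$ opens $\enc$.
\end{itemize}
\end{defi}

Equation~\eqref{eq:sym} alone is a standard theory. We may add free symbols, such as hash functions, and any of the following equations.
\begin{align*}
\mathsf{fst}(\langle x,y\rangle)&=x &
\mathsf{adec}(\mathsf{aenc}(x,\mathsf{pk}(y)),y)&=x\\
\mathsf{snd}(\langle x,y\rangle)&=y &
\mathsf{check}(\mathsf{sign}(x,y),\mathsf{pk}(y))&=x
\end{align*}

\begin{thm}[undecidability]\label{thm:main}
For every standard theory, quasi-open bisimilarity of the processes in Fig.~\ref{fig:calculus} is $\Pi^0_1$-hard, and hence undecidable. This holds for processes that create two names and whose only free variable is the channel.
\end{thm}

The proof uses messages containing failed decryptions. The second theorem shows that failures are not essential if other theories are permitted. A rewrite system is \emph{constructor--destructor} if every left-hand side is a destructor applied to constructor terms. We call it \emph{subterm convergent} if it is convergent and every right-hand side is a proper subterm of its left-hand side.

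\begin{thm}[undecidability without failures]\label{thm:group}
There is a fixed left-linear, subterm convergent, constructor--destructor theory for which quasi-open bisimilarity is undecidable, even for processes that create one name and perform one input. The inequivalent pairs in the reduction are distinguished by an input in which every destructor application succeeds in each world where the input is tested.
\end{thm}

There is a matching upper bound. By an \emph{attack} we mean a finite derivation of inequivalence, as defined in Section~\ref{sec:upper}.

\begin{prop}\label{prop:upper}
If $=_E$ is decidable, then two states are not quasi-open bisimilar exactly when there is an attack on them, and attacks can be checked effectively.
\end{prop}

\begin{cor}\label{cor:consequences}
Let $E$ be a standard theory with decidable equality, such as any of those listed above. For the processes in Fig.~\ref{fig:calculus}, quasi-open bisimilarity is $\Pi^0_1$-complete. It has no sound and complete recursively enumerable proof system. No computable function of an inequivalent pair bounds the size of its smallest attack.
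\end{cor}
\begin{proof}
Proposition~\ref{prop:upper} makes inequivalence recursively enumerable, which together with Theorem~\ref{thm:main} gives completeness. A proof system would also enumerate the equivalent pairs. A computable bound would leave finitely many attacks to check, up to renaming. Either would give a decision procedure.
\end{proof}

\emph{Open barbed bisimilarity} is the greatest symmetric relation that preserves barbs, matches reductions and is closed under all contexts. Horne, Mauw and Yurkov prove that, for the applied $\pi$-calculus, it coincides with quasi-open bisimilarity~\cite{HMY21}. Hence Theorems~\ref{thm:main} and~\ref{thm:group} also apply to this contextually defined equivalence.

\subsection{Sketch of the reduction}
Both theorems are proven through an intermediate problem, in which one choice of inputs must be compatible with several exclusive tests. Fix a variable $c$ to serve as the channel.

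\begin{defi}[joint problem]\label{def:joint}
A \emph{joint problem} $D$ consists of the following.
\begin{itemize}
\item Disjoint lists of variables $\vec z$, $\vec n$ and $\vec x$, none containing $c$.
\item Messages $L_1,\dots,L_p$ over $c,\vec z,\vec n$, where $p\geq1$.
\item Exclusive tests $T_1,\dots,T_r$ over $c,\vec z,\vec n,\vec x$.
\end{itemize}
A message is \emph{constructible} if it is built by function symbols from $L_1,\dots,L_p$ and variables outside $\vec n$. A \emph{solution} is a list $\vec X$ of constructible messages such that every $T_i\{\vec X/\vec x\}$ is possible under $\vec n$.
\end{defi}

\begin{prop}\label{prop:joint}
From a joint problem $D$ one can compute processes $P_D$ and $Q_D$ such that $P_D\sim Q_D$ if and only if $D$ has no solution. The two processes are always labelled bisimilar.
\end{prop}

We illustrate joint problems for the theory~\eqref{eq:sym}. In each example the names are $k$ and $s$, and $L_1=k$.

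\subsubsection{Example where the attacker need not commit}
The tests $x=c$ and $x=\enc(c,c)$ are exclusive. A fresh variable is a solution, since it can later become either message.

\subsubsection{Example where a private name forces a commitment}
Now take the tests $x=k$ and $x=\enc(k,c)$. The attacker knows $k$, so can pass either test. However, a variable is no longer a solution, since it cannot later become a message containing $k$. In fact there is no solution, as will follow from Lemma~\ref{lem:uniform}.

\subsubsection{Example where messages represent words}
Suppose that the messages $L_j$ also include \emph{sealed keys} $\enc(z^-,s)$ and $\enc(z^+,s)$, while $s$ stays secret. The attacker can wrap any message $M$ in the following layer.
\[
\dec\bigl(\enc(M,\enc(z^+,s)),\ \enc(z^-,s)\bigr)
\]
In a world where $z^+$ and $z^-$ are equal, the layer vanishes. In any other world it remains, and displays their values. With one pair of sealed keys for each letter of an alphabet, a stack of layers around $k$ represents a word. By fixing the values of the variables, a test renames or erases each letter. The same word is thereby observed through several morphisms, which is what Post's correspondence problem requires.

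\section{Expressing intuitionistic disjunction as bisimilarity}\label{sec:disjunction}

\subsection{Processes for a disjunction of negations}
Write $\overline c.P$ for $\out{c}{c}.P$. Given tests $\vec T=T_1,\dots,T_r$, define the following processes.
\[
W=\sum_{i}[T_i]\overline c.0
\qquad
U_j=\sum_{i\neq j}[T_i]\overline c.0
\qquad
Q_{\vec T}=\sum_j\overline c.U_j
\qquad
P_{\vec T}=Q_{\vec T}+\overline c.W
\]
When $P_{\vec T}$ moves to $W$, the process $Q_{\vec T}$ must give up one test, before knowing which world will be reached. This generalises the example in~\cite[Section~3.1.1]{AHT21} from the law of excluded middle to $\neg T_1\vee\dots\vee\neg T_r$.

\begin{lem}[disjunction]\label{lem:disj}
Let $A=\nu\vec n.(\varphi\mid P_{\vec T})$ and $B=\nu\vec n.(\varphi\mid Q_{\vec T})$.
\begin{enumerate}
\item If some $T_j$ is refuted under $\vec n$, then $A\sim B$. This holds with any message in place of the variable $c$.
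\item If the tests are exclusive and all possible under $\vec n$, and $c\notin\vec n$, then $A\not\sim B$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first part, take the symmetric closure of the relation consisting of the identity and all pairs
\[
\bigl(\nu\vec n.(\varphi\mid P_{\vec T}),\ \nu\vec n.(\varphi\mid Q_{\vec T})\bigr)
\qquad\text{and}\qquad
\bigl(\nu\vec n.(\varphi\mid W),\ \nu\vec n.(\varphi\mid U_j)\bigr)
\]
such that $T_j$ is refuted under $\vec n$. Here the names, frame, channel, tests and index $j$ are arbitrary. The relation is closed under extensions by Lemma~\ref{lem:hered}. Related states have the same names and frame, so are statically equivalent.

In a pair of the first kind, the transition to $W$ is answered by the transition to $U_j$. Every other transition is available on both sides, with the same result. In a pair of the second kind, $T_j$ is not true, so the two states have the same transitions.

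For the second part, assume $A\sim B$. State $A$ outputs on $c$ and reaches $\nu\vec n.(\varphi'\mid W)$, where $\varphi'$ extends $\varphi$ by an alias for $c$. Therefore $\nu\vec n.(\varphi'\mid W)\sim\nu\vec n.(\varphi'\mid U_j)$ for some $j$. Choose $\rho$ fresh for $\vec n$ such that $T_j\rho$ is true, and apply it to both states. Since $c\rho$ is a recipe, $W\rho$ can output on $c\rho$. By exclusivity, $U_j\rho$ has no transition, which is a contradiction.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:joint}}
Given $D$, let $P_D=C[P_{\vec T}]$ and $Q_D=C[Q_{\vec T}]$, where
\[
C[\,\cdot\,]\;=\;c(\vec z).\,\nu\vec n.\,\out{c}{L_1}.\cdots\out{c}{L_p}.\,c(\vec x).[\,\cdot\,]
\]
and $c(\vec z)$ and $c(\vec x)$ abbreviate sequences of inputs.

\begin{proof}[Proof of Proposition~\ref{prop:joint}]
\emph{Case where $D$ has a solution $\vec X$.}
Let the attacker supply each variable in $\vec z$ as its own recipe, receive $L_1,\dots,L_p$, and then supply recipes for $\vec X$. Such recipes exist because $\vec X$ is constructible. Each process has exactly one transition with each of these labels. The resulting states are of the form in Lemma~\ref{lem:disj}, with tests $T_i\{\vec X/\vec x\}$ that are exclusive and all possible. Hence $P_D\not\sim Q_D$.

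\smallskip
\emph{Case where $D$ has no solution.}
Call a pair of states \emph{aligned} if, up to renaming of bound variables, it has the form
\[
\bigl(\nu\vec m.(\psi\mid K[P_{\vec T}]\sigma),\ \ \nu\vec m.(\psi\mid K[Q_{\vec T}]\sigma)\bigr).
\]
Here $K$ is a possibly empty suffix of $C$, and $\sigma$ is defined on $c$ and on the input variables whose binders have been consumed. We require the following.
\begin{enumerate}
\item[(a)] If the binder $\nu\vec n$ has not been consumed, then $\vec n$ occurs nowhere in $\vec m$, $\psi$ or $\sigma$.
\item[(b)] If it has been consumed, then $\vec m$ contains $\vec n$, and neither $c\sigma$ nor $\vec z\sigma$ contains a name from $\vec n$. Furthermore, every message in $\psi$, and every $x\sigma$ defined for $x\in\vec x$, is built by function symbols from $L_1\sigma,\dots,L_p\sigma$ and variables outside $\vec n$.
\end{enumerate}
The pair $(P_D,Q_D)$ is aligned. An extension $(\vec m',\rho,\chi)$ preserves alignment, with $\sigma$ followed by $\rho$ in place of $\sigma$, because $\rho$ and $\chi$ do not mention $\vec n$.

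If $K$ is not empty, the two states have transitions with the same labels, and these lead to aligned pairs. Indeed, the inputs $\vec z$ are received while (a) applies. Each output adds some $L_j\sigma$ to the frame. Each input for $\vec x$ is built from messages in the frame and variables outside $\vec n$.

We claim that an aligned pair with $K$ empty is quasi-open bisimilar. By Lemma~\ref{lem:disj}(1), it is enough to show that some $T_j\sigma$ is refuted under $\vec m$. Suppose instead that, for every $i$, there is $\rho_i$ fresh for $\vec m$ making $T_i\sigma\rho_i$ true.

By (b), each $x\sigma$ is obtained from a term $G_x$, over aliases $\al_1,\dots,\al_p$ and variables outside $\vec n$, by replacing every $\al_j$ with $L_j\sigma$. For each variable $v$ in these terms choose a new variable $v'$. Let $X_x$ be obtained from $G_x$ by replacing every $v$ with $v'$ and every $\al_j$ with $L_j$. Then $X_x$ is constructible. Define $\rho_i'$ by
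\[
v'\mapsto v\rho_i,\qquad c\mapsto c\sigma\rho_i,\qquad z\mapsto z\sigma\rho_i\quad(z\in\vec z).
\]
This substitution is fresh for $\vec n$. We have $L_j\rho_i'=L_j\sigma\rho_i$, and hence $X_x\rho_i'=x\sigma\rho_i$. Therefore $T_i\{\vec X/\vec x\}\rho_i'$ is the true test $T_i\sigma\rho_i$. This makes $\vec X$ a solution, contrary to our assumption, and proves the claim.

The aligned pairs, their converses and $\sim$ thus form a quasi-open bisimulation, so $P_D\sim Q_D$.

\smallskip
\emph{Labelled bisimilarity.}
Whether or not $D$ has a solution, both processes execute $C$ in the same way. Afterwards, by exclusivity, some test $T_j\sigma$ is not true. Then $W\sigma$ and $U_j\sigma$ have the same transitions. No further substitution is applied, so the move to $W\sigma$ can be answered by the move to $U_j\sigma$.
\end{proof}

\subsection{The proof of the upper bound}\label{sec:upper}
We adapt the inductive definition of distinguishability in~\cite{AHT21}.

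\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\#$ be the least symmetric relation such that $A\mathrel{\#}B$ whenever one of the following holds.
\begin{itemize}
\item $A$ and $B$ are not statically equivalent.
\item $A\eta\mathrel{\#}B\eta$ for some extension $\eta$.
\item For some transition $A\xrightarrow{\ell}A'$, we have $A'\mathrel{\#}B'$ for all $B'$ with $B\xrightarrow{\ell}B'$.
\end{itemize}
The complement of $\#$ satisfies Definition~\ref{def:qob}. Conversely, by induction on derivations, no pair in $\#$ belongs to a quasi-open bisimulation. Hence $\#$ is the complement of $\sim$.

An \emph{attack} is a derivation of $A\mathrel{\#}B$ in which each use of the first rule is accompanied by a witness, either two recipes or a difference between the domains of the frames. Up to renaming of bound variables, a state has finitely many transitions with a given label, and these are computable when $=_E$ is decidable. Thus attacks are finite and can be checked effectively.
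\end{proof}

\section{Undecidability for symmetric encryption}\label{sec:sym}

Fix a standard theory $E$. An instance of Post's correspondence problem is a finite list of pairs $(g_j,h_j)$ of nonempty words over $\{1,2\}$. A \emph{match} is a nonempty sequence of indices with $g_{j_1}\cdots g_{j_n}=h_{j_1}\cdots h_{j_n}$. The existence of a match is undecidable~\cite{Pos46}, and is $\Sigma^0_1$-complete by the usual reduction from the halting problem. We construct a joint problem that has a solution exactly when there is a match.

\subsection{Preliminaries}
A layer displays at most one letter in each world, so we first split the pairs into single letters. Construct a directed graph whose vertices are natural numbers and whose edges $e$ carry two labels $\up(e),\dn(e)\in\{0,1,2\}$.
\begin{itemize}
\item There are distinguished vertices $0$, $1$ and $2$.
\item For each $j$ there is a path from $1$ to $2$, with new internal vertices and $|g_j|+|h_j|$ edges. On its first $|g_j|$ edges, $\up$ spells $g_j$ and $\dn$ is $0$. On its remaining edges, $\up$ is $0$ and $\dn$ spells $h_j$.
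\item There are edges from $2$ to $1$ and from $2$ to $0$, with both labels $0$.
\end{itemize}
No edge is a loop, and no edge leaves $0$. We identify the edges with the numbers $1,\dots,N$, and write $\src(e)$ and $\tgt(e)$ for the source and target of $e$. For a function $f$ from edges to numbers and a word $\pi$ of edges, $f(\pi)$ is obtained by applying $f$ to each letter and \emph{deleting all zeros}.

\begin{lem}\label{lem:paths}
There is a match if and only if some word $\pi$ of edges satisfies
\begin{equation}\label{eq:words}
1\cdot\tgt(\pi)=\src(\pi)\qquad\text{and}\qquad\up(\pi)=\dn(\pi).
\end{equation}
\end{lem}
\begin{proof}
Every path from $1$ to $0$ satisfies the first equation. Conversely, let $\pi=e_1\cdots e_n$ satisfy it. Since no source is $0$, comparing lengths shows that exactly one edge, say $e_m$, has target $0$. Comparing letters gives $\src(e_1)=1$, and $\src(e_{i+1})=\tgt(e_i)$ for $i<m$, and $\src(e_i)=\tgt(e_i)$ for $i>m$. There are no loops, so $m=n$ and $\pi$ is a path from $1$ to $0$.

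Such paths correspond to nonempty sequences of indices. On a path, the second equation says that the corresponding sequence is a match.
\end{proof}

Numbers are represented by the messages $\num0=c$ and $\num{j+1}=\enc(\num j,c)$. For a number $a$, define the layer
\[
F_a[M]=\dec\bigl(\enc(M,\enc(\num a,s)),\ \enc(\num0,s)\bigr).
\]
Observe that $F_0[M]=_E M$. For a word of numbers, let $F_{a_1\cdots a_n}[M]=F_{a_1}[\cdots F_{a_n}[M]\cdots]$.

\subsection{Construction of the joint problem}
For every edge $e$ we take four \emph{keys} $e^-,e^+,\hat e^-,\hat e^+$. Let $\Keys$ be the set of all keys. The joint problem $D$ has the following components.
\begin{itemize}
\item The list $\vec z$ consists of a variable $t$ and a variable $z_\kappa$ for each $\kappa\in\Keys$.
\item The names are $k$ and $s$, and the inputs $\vec x$ are $x$ and $y$.
\item The messages $L_j$ are $k$ and the sealed keys $L_\kappa=\enc(z_\kappa,s)$, for $\kappa\in\Keys$.
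\item For $1\le i\le5$, test $T_i$ is the conjunction of $t=\num i$, the equations $z_\kappa=\num{\val_i(\kappa)}$ for all $\kappa\in\Keys$, and the final equation in row $i$ of Fig.~\ref{fig:tests}.
\end{itemize}
Exclusivity of the tests is established in Lemma~\ref{lem:model} below. The first two tests restrict the layers that may occur in $x$ and $y$. The third makes $x$ and $y$ represent the same word. The last two check the equations~\eqref{eq:words}.

\begin{figure}[t]
\[
\begin{array}{c|cccc|c}
i&\val_i(e^-)&\val_i(e^+)&\val_i(\hat e^-)&\val_i(\hat e^+)&\text{final equation}\\ \hline
1&3e&3e&3e+1&3e+2&x=k\\
2&3e+1&3e+2&3e&3e&y=k\\
3&0&e&0&e&x=y\\
4&0&\tgt(e)&0&\src(e)&F_1[x]=y\\
5&0&\up(e)&0&\dn(e)&x=y
\end{array}
\]
\caption{The five worlds in which the inputs are tested.}
\label{fig:tests}
\end{figure}

\begin{lem}\label{lem:complete}
If there is a match, then $D$ has a solution.
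\end{lem}
\begin{proof}
Let $\pi=e_1\cdots e_n$ satisfy~\eqref{eq:words}. Define
\[
G_e[M]=\dec(\enc(M,L_{e^+}),L_{e^-})
\qquad\text{and}\qquad
\hat G_e[M]=\dec(\enc(M,L_{\hat e^+}),L_{\hat e^-}).
\]
The messages $X=G_{e_1}[\cdots G_{e_n}[k]\cdots]$ and $Y=\hat G_{e_1}[\cdots\hat G_{e_n}[k]\cdots]$ are constructible. Let $\rho_i$ send $t$ to $\num i$ and each $z_\kappa$ to $\num{\val_i(\kappa)}$. It is fresh for $k$ and $s$. Only the final equations remain to be checked.

Under $\rho_1$, the two keys in every layer of $X$ agree, so $X\rho_1=_E k$. Likewise $Y\rho_2=_E k$. In the other worlds we have
\[
\begin{array}{ll}
X\rho_3=F_\pi[k], & Y\rho_3=F_\pi[k],\\[2pt]
X\rho_4=_E F_{\tgt(\pi)}[k], & Y\rho_4=F_{\src(\pi)}[k],\\[2pt]
X\rho_5=_E F_{\up(\pi)}[k],\qquad & Y\rho_5=_E F_{\dn(\pi)}[k].
\end{array}
\]
The remaining final equations follow from~\eqref{eq:words}.
\end{proof}

\subsection{A model in which wrong keys leave a trace}
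For the converse we must consider every constructible message. The attacker may nest layers, use compound keys, introduce variables and apply the other function symbols. We handle these possibilities together by interpreting messages in a model of $E$.

\emph{Values} $u$ and \emph{heads} $H$ are defined inductively as follows, where $f$ ranges over constructors.
\[
u::=\omega\cdot H
\qquad\qquad
H::=\bot\;\mid\;\bk\;\mid\;\bs\;\mid\;f(u_1,\dots,u_a)
\]
The \emph{trace} $\omega$ is a finite word of \emph{marks}, and a mark is a set of two distinct values. The empty word is $\varepsilon$. We prepend a trace to a value by $\omega*(\omega'\cdot H)=(\omega\omega')\cdot H$.

A head is \emph{sealed}, with \emph{content} $p$, if it is $\enc(p,\varepsilon\cdot\bs)$. If values $v$ and $v'$ have sealed heads with distinct contents $p$ and $q$, let $\mu(v,v')$ be the trace consisting of the single mark $\{p,q\}$. Otherwise let $\mu(v,v')=\varepsilon$.

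The function symbols act on values as follows.
\begin{itemize}
\item A constructor $f$ sends $u_1,\dots,u_a$ to $\varepsilon\cdot f(u_1,\dots,u_a)$.
\item The destructor $\dec$ sends $\omega\cdot\enc(u,v)$ and $v'$ to $(\mu(v,v')\,\omega)*u$.
\item Any other destructor, opening $f$ at position $j$, sends first argument $\omega\cdot f(u_1,\dots,u_a)$ to $\omega*u_j$, and ignores its other arguments.
\item If the first argument of a destructor is $\omega\cdot H$, and $H$ is not formed by the constructor that it opens, the result is $\omega\cdot\bot$.
\end{itemize}
The value $\sem M$ of a message is determined by $\sem k=\varepsilon\cdot\bk$ and $\sem s=\varepsilon\cdot\bs$, with every other variable sent to $\varepsilon\cdot\bot$. A value is \emph{plain} if it is generated from $\varepsilon\cdot\bot$ by constructors.

\begin{lem}\label{lem:model}
The following hold.
\begin{enumerate}
\item If $M=_E N$, then $\sem M=\sem N$.
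\item If neither $k$ nor $s$ occurs in $M$, then $\sem M$ is plain.
\item For every substitution $\rho$, the map $j\mapsto\sem{\num j\rho}$ is injective. Hence $T_1,\dots,T_5$ are exclusive.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), it suffices that the equations of $E$ hold for all values. A constructor returns an empty trace, and $\mu(v,v)=\varepsilon$. Thus each left-hand side evaluates to the argument selected by its right-hand side.

For (2), use induction on $M$. The head of a plain value is not sealed. Hence a destructor with a plain first argument produces no mark, and returns a plain value.

For (3), the value of $\num{j+1}\rho$ properly contains that of $\num j\rho$. Exclusivity follows from (1) and the equations $t=\num i$.
\end{proof}

Now fix substitutions $\rho_1,\dots,\rho_r$ fresh for $k$ and $s$. Put $p^i_\kappa=\sem{z_\kappa\rho_i}$, which is plain. Let $\Omega$ be a word over $\Keys\times\Keys$. Its \emph{view} $\Omega^i$ in world $i$ is the trace obtained by replacing each letter $(\kappa,\lambda)$ with the mark $\{p^i_\kappa,p^i_\lambda\}$ if these two values differ, and deleting the letter otherwise.

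\begin{defi}[uniform tuple]
A tuple of values $(u^1,\dots,u^r)$ is \emph{uniform} if this follows inductively from the rules below. In each rule, $\Omega$, $\kappa$ and $f$ are independent of $i$.
\begin{enumerate}
\item[(U1)] $u^i=\Omega^i*b^i$ for all $i$, where the $b^i$ are any plain values.
\item[(U2)] $u^i=\Omega^i\cdot\bk$ for all $i$.
\item[(U3)] $u^i=\Omega^i\cdot\enc(p^i_\kappa,\varepsilon\cdot\bs)$ for all $i$.
\item[(U4)] $u^i=\Omega^i\cdot f(u^i_1,\dots,u^i_a)$ for all $i$, where each tuple $(u_j^1,\dots,u_j^r)$ is uniform.
\end{enumerate}
\end{defi}

In every case, the traces of a uniform tuple are the views of one word $\Omega$. The next lemma therefore expresses the attacker's commitment.

\begin{lem}[uniformity]\label{lem:uniform}
If $X$ is constructible, then $(\sem{X\rho_1},\dots,\sem{X\rho_r})$ is uniform.
\end{lem}
\begin{proof}
We use two observations.

\emph{(a) If $(u^i)_i$ is uniform and $\Theta$ is a word over $\Keys\times\Keys$, then $(\Theta^i*u^i)_i$ is uniform.} Replace $\Omega$ by $\Theta\Omega$ in the last rule applied.

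\emph{(b) If $(v^i)_i$ and $(v'^i)_i$ are uniform, then some word $\Theta$ satisfies $\mu(v^i,v'^i)=\Theta^i$ for all $i$.} No component of a uniform tuple has head $\bs$, so (U4) never produces a sealed head. Neither do (U1) and (U2). If both tuples arise by (U3), with keys $\kappa$ and $\lambda$, take $\Theta=(\kappa,\lambda)$. Otherwise one of the tuples has no sealed head in any component, and we take $\Theta=\varepsilon$.

We proceed by induction on the construction of $X$. A variable other than $k$ and $s$ gives (U1), by Lemma~\ref{lem:model}(2). The message $k$ gives (U2), a sealed key gives (U3), and a constructor application gives (U4). In all these cases $\Omega$ is empty.

Suppose $X$ is an application of a destructor $d$. By induction, its arguments give uniform tuples. Consider the last rule for the first argument.
\begin{description}
\item[Case (U1)] In world $i$ the argument is $\Omega^i*b^i$. Its head may vary with $i$. Whether or not $d$ opens that head, the result is $\Omega^i$ prepended to a plain value. In particular $\dec$ adds no mark, because a key inside $b^i$ is plain. Thus (U1) applies.

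\item[Case (U2)] The results are $\Omega^i\cdot\bot$, so (U1) applies.

\item[Case (U3)] If $d$ is not $\dec$, then it does not open $\enc$, and the results are $\Omega^i\cdot\bot$. If $d$ is $\dec$, no mark is added, since the head $\bs$ of the encryption key is not sealed. The results are then $\Omega^i*p^i_\kappa$. In both situations (U1) applies.

\item[Case (U4)] If $d$ does not open $f$, the results are $\Omega^i\cdot\bot$. If $d$ opens $f$ at position $j$ and is not $\dec$, the results are $\Omega^i*u_j^i$, which are uniform by (a). Finally, let $d=\dec$ and $f=\enc$, and let $(v^i)_i$ be the tuple for the second argument of $\dec$. The results are $(\mu(u_2^i,v^i)\,\Omega^i)*u_1^i$. By (b), they have the form $(\Theta\Omega)^i*u_1^i$, so they are uniform by (a).\qedhere
\end{description}
\end{proof}

\subsection{The proof of undecidability}

\begin{lem}\label{lem:sound}
If $D$ has a solution, then there is a match.
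\end{lem}
\begin{proof}
Let $X,Y$ be a solution. Choose $\rho_1,\dots,\rho_5$ fresh for $k$ and $s$ such that $T_i\{X/x,Y/y\}\rho_i$ is true. By Lemma~\ref{lem:uniform}, there are words $\Omega$ and $\Theta$ such that, for every $i$, the trace of $\sem{X\rho_i}$ is $\Omega^i$ and the trace of $\sem{Y\rho_i}$ is $\Theta^i$. We delete all letters $(\kappa,\kappa)$ from both words, which changes no view.

By Lemma~\ref{lem:model}(1), we have $p^i_\kappa=\sem{\num{\val_i(\kappa)}\rho_i}$. By Lemma~\ref{lem:model}(3), within world $i$ we may identify $\sem{\num j\rho_i}$ with the number $j$. A letter $(\kappa,\lambda)$ is then viewed as the mark $\{\val_i(\kappa),\val_i(\lambda)\}$, or deleted if these numbers agree. Taking traces in the five final equations yields
\[
\Omega^1=\varepsilon,\qquad
\Theta^2=\varepsilon,\qquad
\Omega^3=\Theta^3,\qquad
\{0,1\}\,\Omega^4=\Theta^4,\qquad
\Omega^5=\Theta^5 .
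\]

In row 1 of Fig.~\ref{fig:tests}, distinct keys have the same number only if they are $e^-$ and $e^+$ for some edge $e$. Since $\Omega^1=\varepsilon$, every letter of $\Omega$ is $(e^-,e^+)$ or $(e^+,e^-)$. Let $\pi$ be the corresponding word of edges. In the same way, every letter of $\Theta$ is $(\hat e^-,\hat e^+)$ or $(\hat e^+,\hat e^-)$, and we obtain a word of edges $\pi'$.

Marks are unordered, so the two orientations of a letter have the same view. For $i\geq3$, the letter of $\Omega$ corresponding to $e$ is viewed as $\{0,\val_i(e^+)\}$, and is deleted when $\val_i(e^+)=0$. The same holds for $\Theta$ and $\hat e^+$. The last three equations thus give
\[
\pi=\pi',\qquad 1\cdot\tgt(\pi)=\src(\pi'),\qquad\up(\pi)=\dn(\pi').
\]
By Lemma~\ref{lem:paths}, there is a match.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem $D$ is computable from the instance of Post's problem. By Lemmas~\ref{lem:complete} and~\ref{lem:sound} and Proposition~\ref{prop:joint}, we have $P_D\sim Q_D$ exactly when the instance has no match. Both processes create only the names $k$ and $s$, and have $c$ as their only free variable.
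\end{proof}

\section{Undecidability when no destructor fails}\label{sec:group}

By the Novikov--Boone theorem~\cite{Nov55,Boo59}, there is a finitely presented group $G$ with undecidable word problem. Let $\Gamma$ consist of its generators and their formal inverses. Let $\Delta\subseteq\Gamma^*$ consist of its relators and the words $aa^{-1}$ for $a\in\Gamma$. A word $u$ satisfies $u=_G1$ exactly when it can be transformed into $\varepsilon$ by inserting and deleting factors from $\Delta$.

Take a unary constructor $a$ and a unary destructor $\pop_a$ for each $a\in\Gamma$. Take also a binary destructor $\del$, and distinct constants $\keep$ and $\cut_r$ for $r\in\Delta$. For $u=a_1\cdots a_n$, write $u(M)$ for $a_1(\cdots a_n(M)\cdots)$. The theory is given by the following rules.
\[
\pop_a(a(x))\to x
\qquad\quad
\del(\keep,x)\to x
\qquad\quad
\del(\cut_r,r(x))\to x
\]
The rules decrease size, are left-linear and do not overlap. They therefore form a subterm convergent constructor--destructor system.

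For a nonempty word $u$, let $D_u$ be the joint problem with $\vec z$ empty, one name $k$, one message $L_1=k$, one input $x$, and the tests
\[
T_1:\ x=u(k)\qquad\qquad T_2:\ x=k .
\]
These are exclusive, since $u(M)$ and $M$ always have normal forms of different sizes.

\begin{lem}\label{lem:group-sound}
Let $\rho_1$ and $\rho_2$ be fresh for $k$. If $X\rho_1$ and $X\rho_2$ have normal forms $v_1(k)$ and $v_2(k)$, where $v_1,v_2\in\Gamma^*$, then $v_1=_Gv_2$.
\end{lem}
\begin{proof}
We use induction on $X$. If $X=k$, both words are empty. If $X$ is a constant or another variable, the normal forms do not contain $k$, so the hypothesis fails.

If $X=a(X')$, then $X'\rho_i$ has normal form $v_i'(k)$, where $v_i=av_i'$. The induction hypothesis gives $v_1'=_Gv_2'$, and hence $v_1=_Gv_2$.

If $X$ is a destructor application, then, after normalising the arguments, a rule must apply at the root in both worlds. For $X=\pop_a(X')$, the normal form of $X'\rho_i$ is $av_i(k)$. Thus $av_1=_Gav_2$, and we cancel $a$. For $X=\del(X'',X')$, the normal form of $X'\rho_i$ is $r_iv_i(k)$ for some $r_i\in\Delta\cup\{\varepsilon\}$. Thus $v_1=_Gr_1v_1=_Gr_2v_2=_Gv_2$.
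\end{proof}

Call a pair of words $(v_1,v_2)$ \emph{realisable} if there are a message $X$ and substitutions $\rho_1,\rho_2$ fresh for $k$ such that each $X\rho_i$ evaluates to $v_i(k)$, with every destructor application succeeding when evaluated from the inside out.

\begin{lem}\label{lem:group-complete}
If $u=_G1$, then $(u,\varepsilon)$ is realisable.
\end{lem}
\begin{proof}
Each pair $(v,v)$ is realised by $v(k)$. If $X$ realises $(av_1,av_2)$, then $\pop_a(X)$ realises $(v_1,v_2)$. If $X$ realises $(rv_1,v_2)$, where $r\in\Delta$, then $\del(z,X)$ realises $(v_1,v_2)$. Here $z$ is a new variable, sent to $\cut_r$ by $\rho_1$ and to $\keep$ by $\rho_2$. The symmetric statement also holds.

Now let $g$ and $h$ differ by one insertion or deletion of a word in $\Delta$. If $(gv_1,hv_2)$ is realisable, then so is $(v_1,v_2)$. To see this, remove the common prefix of $g$ and $h$, then the word in $\Delta$, and then their common suffix.

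Choose words $u=u_0,u_1,\dots,u_n=\varepsilon$, each differing from the next in this way. The pair
\[
\bigl(u_nu_{n-1}\cdots u_1\,u_0,\ \ u_{n-1}u_{n-2}\cdots u_0\bigr)
\]
is realisable, since its components are equal. Removing the prefixes $(u_n,u_{n-1})$, \dots, $(u_1,u_0)$ in turn leaves $(u_0,\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Every message is constructible in $D_u$. By Lemmas~\ref{lem:group-sound} and~\ref{lem:group-complete}, the problem $D_u$ has a solution exactly when $u=_G1$. Hence, by Proposition~\ref{prop:joint}, we have $P_{D_u}\sim Q_{D_u}$ exactly when $u\neq_G1$. When $u=_G1$, the attack in the proof of Proposition~\ref{prop:joint} can use the message and the two substitutions supplied by Lemma~\ref{lem:group-complete}, under which no destructor fails.
\end{proof}

\section{Situating the results with respect to other equivalences}\label{sec:related}

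\subsection{Why is labelled bisimilarity not affected?}
For subterm convergent theories, static equivalence is decidable~\cite{AC06}. For the constructor--destructor systems among them, Cheval, Kremer and Rakotonirina~\cite{CKR18} show that labelled bisimilarity of finite processes is \textsc{coNEXPTIME}-complete, under a semantics in which failed destructor applications are not messages. The theory in Theorem~\ref{thm:group} is of this kind.

Undecidability of equivalence was known for theories in which static equivalence is already undecidable~\cite{AC06}, and for processes with recursion~\cite{Hut02}. Neither source of difficulty is present here. Our processes are finite, the frames being compared are identical, and all our pairs are labelled bisimilar. Undecidability comes from the first clause of Definition~\ref{def:qob}, which removes the law of excluded middle.

\subsection{What about open bisimilarity?}
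Open bisimilarity~\cite{San96} is a finer congruence. Tiu and Dawson~\cite{TD10} decide it for the finite spi-calculus with pairs and symmetric encryption. Their setting differs from ours in two ways. Messages in the spi-calculus contain no destructors. Also, open bisimilarity allows an input variable to be instantiated later with private data that was known when the input occurred. The attacker is then not forced to commit, and our reductions do not apply.

For the applied $\pi$-calculus, our results show that a gap of this kind is unavoidable. Every bisimilarity congruence that preserves barbs is contained in open barbed bisimilarity. If such a congruence is decidable for finite processes over a standard theory, it must distinguish some finite processes that are open barbed bisimilar.

\subsection{Related work on the techniques}
The intuitionistic reading of closure under substitutions, and the example generalised in Lemma~\ref{lem:disj}, come from~\cite{AHT21}. That reading was extended to quasi-open bisimilarity in~\cite{HALT18}, and to distinguishing formulae for the applied $\pi$-calculus in~\cite{Hor18,HMY23}.

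Testing one unknown under several hypotheses is also the source of undecidability in simultaneous rigid $E$-unification~\cite{DV96}. Comparing a word with a shifted copy of itself, as in Lemma~\ref{lem:paths}, is in the spirit of Plaisted's shifted pairing~\cite{Pla95}. In those problems the hypotheses are fixed by the instance. Here the attacker may further instantiate the unknown separately for each test, which is why we need sealed keys and Lemma~\ref{lem:uniform}. The pairs of words in Section~\ref{sec:group} are a version of Mihailova's subgroup of a product of two free groups~\cite{Mih58}.

\section{Conclusion}

The coarsest bisimilarity congruence for the applied $\pi$-calculus is undecidable for finite processes. By Theorem~\ref{thm:main}, symmetric encryption suffices, with or without the other usual primitives. The proof has three ingredients.
\begin{itemize}
\item A nondeterministic choice expresses an intuitionistic disjunction of negated tests.
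\item Private names commit the attacker to one message for all of the tests.
\item A decryption whose keys contain variables acts as a letter that each world may rename or erase.
\end{itemize}
By Corollary~\ref{cor:consequences}, a tool for these theories can find every attack, but cannot prove every valid equivalence.

We leave two restricted settings open. One is quasi-open bisimilarity for calculi in which messages contain only constructors. The other is symmetric encryption under a semantics that discards failed decryptions: Theorem~\ref{thm:main} relies on such messages, while Theorem~\ref{thm:group} uses a different theory. Proposition~\ref{prop:joint} suggests that the joint problem is the first thing to decide in either setting.

\end{document}
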